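\documentclass{article}
\usepackage[a4paper,hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cov}{cov}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\title{Embedding Stacked Polytopes on a Grid of Almost Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stacked $d$-polytope arises from a $d$-simplex by repeatedly gluing a simplex onto a facet. Demaine and Schulz realized every such polytope on $n$ vertices with integer coordinates of size $O(n^{3\log_2(2d)})$. We determine the optimal exponent. For every fixed $d\ge3$, coordinates of size $n^{3/2+o(1)}$ suffice, and size $\Omega(n^{3/2})$ can be necessary. Alternatively, $d-1$ coordinates can be kept below $n^{1+o(1)}$ and the last one below $n^{2+o(1)}$. This almost matches a new lower bound of $\Omega(n^{d+1})$ on the volume. More generally, up to factors $2^{O(\sqrt{\log n})}$, a box holds all stacked polytopes with $n$ vertices if and only if its shortest side is at least $n$ and the product of its shortest and longest sides is at least $n^3$.

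The construction reserves a simplex above every facet. We define a capacity for these simplices that can be divided without loss in a stacking operation, and we place long chains of stacking operations along convex lattice curves.
\end{abstract}

\section{Introduction}

By Steinitz's theorem~\cite{S22}, every 3-connected planar graph is the graph of a convex 3-polytope, and the vertices of the polytope can be given integer coordinates. It is an old question how large these coordinates have to be. Ziegler~\cite[Problem~4.16]{Z95} raised the possibility that a quadratic bound holds. The best published bound that we know for arbitrary 3-polytopes is exponential in the number of vertices~\cite{BS10,RRS11}.

More is known for stacked polytopes. To \emph{stack} on a facet of a simplicial $d$-polytope means to add a vertex that lies beyond this facet and beneath all others. The facet is then replaced by $d$ new ones. A \emph{stacked polytope} is the result of a sequence of such operations that starts with a $d$-simplex. Demaine and Schulz~\cite{DS17} proved that for fixed $d$ these polytopes have realizations on a grid of polynomial size. Their exponents grow with $d$, and already for $d=3$ they are far from the known lower bound. In this paper we find the correct exponents, in every dimension and for every shape of the grid.

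\paragraph{Our results.}
Throughout, $d\ge3$ is fixed, implied constants depend only on $d$, and $\log$ is the binary logarithm.

\begin{thm}\label{thm:main}
There is a constant $c=c(d)$ with the following property. Let $M=n\,2^{c\sqrt{\log n}}$, and let $W\le H$ be integers with $W\ge M$ and $WH\ge M^3$. Then every stacked $d$-polytope with $n$ vertices has a realization with integer coordinates in $[0,W]^{d-1}\times[0,H]$.
\end{thm}

Both conditions are necessary, apart from the factor $2^{c\sqrt{\log n}}$.

\begin{thm}\label{thm:lower}
For every $n>d$ there is a stacked $d$-polytope with $n$ vertices whose integer realizations all have volume $\Omega(n^{d+1})$. If such a realization lies in an axis-parallel box with sides $W_1\le\dots\le W_d$, then
\[
W_1=\Omega(n)\qquad\text{and}\qquad W_1W_d\ge n^3\,2^{-O(\sqrt{\log n})}.
\]
If $W_1=\dots=W_{d-1}$, then $W_1W_d=\Omega(n^3)$.
\end{thm}

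In particular, every stacked 3-polytope fits in a cube of side $n^{3/2+o(1)}$, which is less than quadratic. It also fits on a grid of dimensions $n^{1+o(1)}\times n^{1+o(1)}\times n^{2+o(1)}$. We do not know whether the factor $2^{c\sqrt{\log n}}$ can be replaced by a constant. Our proof uses Brouwer's fixed point theorem, and we make no claim about running time.

\paragraph{Related work.}
Most grid embeddings of 3-polytopes start from a plane drawing with an equilibrium stress and lift it. This approach was developed by Onn and Sturmfels~\cite{OS94}, Richter-Gebert~\cite{RG96}, and Rib\'o Mor, Rote and Schulz~\cite{RRS11}. With the spanning tree estimates of Buchin and Schulz~\cite{BS10} it gives coordinates of size $O(2^{7.21n})$. For simplicial 3-polytopes, Pak and Wilson~\cite{PW13} obtained polynomial bounds in two of the three directions.

Zickfeld~\cite{Z07} gave polynomial bounds for two special families of stacked 3-polytopes. The theorem of Demaine and Schulz~\cite{DS17} covers all stacked $d$-polytopes. It bounds $d-1$ coordinates by $O(n^{2\log(2d)})$ and the last one by $O(n^{3\log(2d)})$. For $d=3$ the exponents are $5.17$ and $7.76$. The same paper shows that some stacked 3-polytopes need a bounding box of volume $\Omega(n^3)$. To our knowledge these are the best previous bounds. Igamberdiev and Schulz~\cite{IS16} derived a polynomial bound for the duals of stacked 3-polytopes.

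The planar case is classical. The largest number of vertices of a convex lattice polygon in a $W\times H$ box with $W\le H$ has order $\min\{W,(WH)^{1/3}\}$; see Jarn\'{\i}k~\cite{J26} and Andrews~\cite{A63}. Our theorems say that stacked polytopes of any fixed dimension obey almost the same law.

\paragraph{Our contribution.}
From~\cite{DS17} we take the description of a stacked polytope by a tree, the view of a realization as a lifting, and the idea of treating long paths of the tree separately. The rest of the construction is different. We work from the root downwards. Above every facet we reserve a simplex, called a \emph{cap}, which will contain everything that is stacked there later.

There are three main steps. First, we define the \emph{capacity} of a cap and show that one stacking operation can divide it among the $d$ new caps in any prescribed proportion, without loss. This extends the classical additivity of cube roots of triangle areas along a parabola, which underlies affine length and the study of convex lattice chains~\cite{B23,B95}. Second, rounding every vertex separately would be too expensive on a long path of the tree. We place the vertices of such a path in $d$ lattice planes through a common line, and choose the edge slopes by Diophantine approximation, in the spirit of Jarn\'{\i}k's polygons. Third, caps become flatter as the recursion proceeds. We use lattice reduction to choose a new vertical direction before they become too flat.

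For the lower bound we compare graph distances with the number of vertices of planar projections. Bounding distances by lattice widths goes back to Kleinschmidt and Onn~\cite{KO92}. Planar projections of lattice polytopes were used for a similar purpose by Black~\cite{B22}.

\section{The geometry of caps}

This section provides the geometric tools. The lattice plays almost no role until Section~\ref{sec:embedding}. We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if $f\lesssim g\lesssim f$.

\subsection{Caps and splits}

A \emph{cap} is a $d$-simplex $C$ with vertices $p_1,\dots,p_d,q$. The facet $F$ spanned by $p_1,\dots,p_d$ is its \emph{base}, and $q$ is its \emph{apex}. A \emph{subcap} of $C$ is a cap contained in $C$ with the same base.

\begin{defn}[split]
Let $v=\sum_j x_jp_j+\zeta q$ be an interior point of $C$, written in barycentric coordinates. The \emph{split} of $C$ at $v$ consists of $d$ caps $C_1,\dots,C_d$, the \emph{children} of $C$. The base $F_i$ of $C_i$ arises from $F$ by replacing $p_i$ with $v$. Its apex is
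\[
q_i=\frac{\zeta q+2\sum_{j\ne i}x_jp_j}{\zeta+2\sum_{j\ne i}x_j}.
\]
\end{defn}

The definition is affinely invariant, and $C_i\subset C$. The determinant of the barycentric coordinates of the vertices of $C_i$ gives
\begin{equation}\label{eq:volume}
\frac{\vol C_i}{\vol C}=\frac{x_i\zeta}{\zeta+2\sum_{j\ne i}x_j}.
\end{equation}

\subsection{Upright caps}

Fix affine coordinates $(\xi,z)\in\R^{d-1}\times\R$. We call the $z$-direction \emph{vertical} and write $\pi(\xi,z)=\xi$. A cap is \emph{upright} if $\pi(F)$ is a $(d-1)$-simplex, the point $o=\pi(q)$ lies in its interior, and $q$ lies above $F$.

For an upright cap, let $\lambda_1,\dots,\lambda_d$ be the barycentric coordinate functions of $\pi(F)$. We also regard them as functions on $\R^d$, via $\pi$. Let $t(p)$ be the vertical height of a point $p$ above the hyperplane of $F$, and put
\[
h=t(q),\qquad \beta_j=\lambda_j(o),\qquad y_j=\beta_j/h .
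\]
We call $h$ the \emph{height} of the cap. The barycentric coordinate functions of $C$ are $\mu_j=\lambda_j-y_jt$ and $t/h$. Hence
\[
C=\{t\ge0,\ \lambda_j\ge y_jt\text{ for all }j\}.
\]
Every positive vector $y$ defines an upright cap with base $F$ and height $1/\sum_jy_j$. The subcaps of $C$ are obtained by increasing entries of $y$. In particular, they are upright.

\begin{lem}\label{lem:split}
Split an upright cap at $v$, and put $b_j=\lambda_j(v)$ and $\tau=t(v)$, so that $x_j=b_j-\tau y_j$. Then every child $C_i$ is upright, and its data are
\begin{equation}\label{eq:child}
\lambda'_i=\frac{\lambda_i}{b_i},\qquad y'_i=\frac{y_i}{x_i},\qquad
\lambda'_j=\lambda_j-b_j\lambda'_i,\qquad y'_j=y_j+x_j\Bigl(\frac{y_i}{x_i}+\frac2\tau\Bigr)\quad(j\ne i).
\end{equation}
For $i\ne j$, some hyperplane through $F_i\cap F_j$ contains a facet of $C_i$ and a facet of $C_j$, and has $p_i$ and $p_j$ strictly below it.
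\end{lem}
\begin{proof}
The affine function $G_{ij}=\mu_i/x_i+\mu_j/x_j-2t/\tau$ vanishes at $v$, $q_i$, $q_j$ and all $p_k$ with $k\ne i,j$. It is positive at $p_i$ and $p_j$, and it decreases in the upward direction. This proves the last statement.

The function $\mu_i$ vanishes at all vertices of $C_i$ except $v$. So the facets of $C_i$ other than $F_i$ lie in the zero sets of $\mu_i$ and of the $G_{ij}$. The formulas for $\lambda'$ are checked at the vertices of $F_i$, and the height above $F_i$ is $t'=t-\tau\lambda'_i$. Substitution gives $\mu_i/x_i=\lambda'_i-y'_it'$ and $x_jG_{ij}=\lambda'_j-y'_jt'$. Thus $C_i$ is the upright cap defined by the positive vector $y'$.
\end{proof}

\subsection{Carrying a tree}

As in~\cite{DS17}, we describe a stacked polytope with a distinguished facet $F$ by an ordered $d$-ary tree $T$. The root stands for a second copy of $F$. An interior node stands for a simplex on which a vertex is stacked, and its $i$th child for the simplex in which this vertex replaces the $i$th vertex. The leaves are the facets other than $F$. We write $|T|$ for the number of interior nodes, so $|T|=n-d$.

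\begin{defn}
Every cap \emph{carries} the tree that consists of a single leaf. A cap $C$ carries a tree with root subtrees $T_1,\dots,T_d$ if some subcap of $C$ can be split at a point of $\Z^d$ so that the $i$th child carries $T_i$ for all $i$.
\end{defn}

\begin{lem}\label{lem:realize}
Suppose that $C$ carries $T$, that $|T|\ge1$, and that the base of $C$ has integer vertices. Then the polytope described by $T$ has an integer realization inside $C$.
\end{lem}
\begin{proof}
Choose coordinates in which $C$ is upright. By Lemma~\ref{lem:split}, all caps in the recursion are upright. The bases at the leaves project to the triangulation of $\pi(F)$ described by $T$. They form the graph of a piecewise linear function $f$ over $\pi(F)$, whose interior vertices lie above $F$.

Every interior ridge $X$ was created in some split as $F_i\cap F_j$. Consider the two final simplices that contain $X$. Their vertices outside $X$ belong to $\{p_i,p_j\}$ or to the interiors of $C_i$ and $C_j$. So both lie strictly below the hyperplane of Lemma~\ref{lem:split}, and $f$ is strictly concave across $X$. A piecewise linear function on a triangulated convex polytope that is strictly concave across every interior ridge is concave, and its domains of linearity are the given simplices~\cite[Theorem~2.3.20]{DRS10}. Hence the region between $F$ and the graph of $f$ is the desired polytope.
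\end{proof}

\subsection{Capacity}

We measure lengths and gradients in $\R^{d-1}$ with the Euclidean norm. The \emph{energy} and the \emph{capacity} of an upright cap are
\[
E(C)=\sum_j\frac{|\nabla\lambda_j|^2}{y_j},\qquad \kappa(C)=\sqrt{\frac{h}{1+E(C)}}.
\]
Equivalently,
\begin{equation}\label{eq:capacity}
\frac1{\kappa(C)^2}=\frac1h+\sum_j\frac{|\nabla\lambda_j|^2}{\beta_j}.
\end{equation}
So a cap of capacity $\kappa$ has height at least $\kappa^2$, and $|\nabla\lambda_j|\le1/\kappa$ for all $j$. The next identity is the reason for this definition.

\begin{lem}\label{lem:energy}
In every split of an upright cap, $\sum_ib_iE(C_i)=E(C)$.
\end{lem}
\begin{proof}
Put $g_j=\nabla\lambda_j/b_j$ and $c_j=b_j/x_j$. In the child $C_i$ we have $\nabla\lambda'_i=g_i$ by~\eqref{eq:child}. For $j\ne i$ we have $\nabla\lambda'_j=b_j(g_j-g_i)$ and $y'_j=x_j(c_i+c_j)/\tau$. Therefore
\[
b_iE(C_i)=b_i\Bigl(\frac{b_i}{y_i}-\tau\Bigr)|g_i|^2+\tau\sum_{j\ne i}b_ib_j\frac{c_j}{c_i+c_j}|g_i-g_j|^2 .
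\]
Summing over $i$ gives
\[
E(C)-\tau\sum_ib_i|g_i|^2+\tau\sum_{i<j}b_ib_j|g_i-g_j|^2 .
\]
The last two terms cancel, because $\sum_ib_i=1$ and $\sum_ib_ig_i=0$.
\end{proof}

\begin{lem}\label{lem:divide}
Let $C$ be upright, and let $r_1,\dots,r_d>0$ have sum $1$. Then $C$ can be split at a real point $v$ so that $\kappa(C_i)\ge r_i\kappa(C)$ for all $i$. Moreover, all barycentric coordinates of $v$ in $C$ are at least $\eta^2$, where $\eta=\min_ir_i^2/(1+E(C))$.
\end{lem}
\begin{proof}
Let $\Sigma=\{s\in\R^d:\sum_is_i=1,\ s_i\ge\eta\}$. For $s\in\Sigma$, split $C$ at the point with $x_j=s_j^2$ and $\zeta=1-\sum_js_j^2$. We have $\sum_{j\ne i}x_j\le(1-s_i)^2$ and $\zeta\ge2s_i(1-s_i)\ge\eta^2$. Let $h_i$ be the height of $C_i$. By~\eqref{eq:volume},
\[
\frac{b_ih_i}{h}=\frac{\vol C_i}{\vol C}\ge\frac{s_i^2}{1+(1-s_i)/s_i}=s_i^3 .
\]
Put $e_i=b_i(1+E(C_i))/(1+E(C))$. Then
\begin{equation}\label{eq:ratio}
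\kappa(C_i)^2/\kappa(C)^2\ge s_i^3/e_i,
\end{equation}
and $\sum_ie_i=1$ by Lemma~\ref{lem:energy}.

The numbers $f_i=(r_i^2e_i)^{1/3}$ depend continuously on $s$. Their sum is at most $\sum_i(2r_i+e_i)/3=1$. Since $b_i\ge x_i\ge\eta^2$, we also have $f_i\ge\eta$. Hence $s\mapsto f/\sum_if_i$ maps $\Sigma$ to itself, and by Brouwer's theorem it has a fixed point. There $s_i\ge f_i$, that is, $s_i^3\ge r_i^2e_i$. Now apply~\eqref{eq:ratio}.
\end{proof}

We need two more properties of the capacity. The first lets us assume that the apex is not close to the boundary of the base in projection. The second concerns vertices that move towards the apex.

\begin{lem}\label{lem:center}
Every upright cap $C$ has a subcap $C'$ with $\kappa(C')\ge\kappa(C)$ such that $\pi(F)$ contains the ball of radius $\kappa(C')$ around the projected apex of $C'$.
\end{lem}
\begin{proof}
Put $Y=\sum_jy_j$. The function $\kappa^{-2}=Y(1+E)$ tends to infinity with $Y$, so it has a minimum over all subcaps. At the minimum, its derivative $1+E-Y|\nabla\lambda_j|^2/y_j^2$ with respect to $y_j$ is nonnegative. Since $\beta_j=y_j/Y$, this says that $\kappa|\nabla\lambda_j|\le\beta_j$ for all $j$, which is the assertion about the ball.
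\end{proof}

\begin{lem}\label{lem:radial}
Keep $o$ fixed and replace each $\pi(p_j)$ by $o+(1-\varepsilon_j)(\pi(p_j)-o)$, where $0\le\varepsilon_j\le\varepsilon<1$. Then $\sum_j|\nabla\lambda_j|^2/\beta_j$ grows by a factor of at most $(1-\varepsilon)^{-2}$.
\end{lem}
\begin{proof}
Let $e\in\R^{d-1}$. The solutions of $e=\sum_jD_j(\pi(p_j)-o)$ are $D_j=\partial_e\lambda_j+\alpha\beta_j$ with $\alpha\in\R$. They satisfy
\[
\sum_jD_j^2/\beta_j=\sum_j(\partial_e\lambda_j)^2/\beta_j+\alpha^2 .
\]
So $\sum_j(\partial_e\lambda_j)^2/\beta_j$ is the minimum of the left side over all solutions. After the replacement, the numbers $D_j/(1-\varepsilon_j)$ form a solution. The weight $\beta_j$ becomes $\beta_j/((1-\varepsilon_j)S)$ with a normalizing factor $S\le(1-\varepsilon)^{-1}$. Hence the minimum grows by a factor of at most $(1-\varepsilon)^{-2}$. Now sum over an orthonormal basis.
\end{proof}

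\section{The embedding}\label{sec:embedding}

We first define when a cap has enough room for lattice points, and show how to bring such a cap into a standard form. Inside a standard cap we then treat single nodes and long paths of the tree. Finally we combine these steps in a recursion of depth about $\sqrt{\log n}$.

We use two standard facts from the geometry of numbers~\cite{GL87}. Let $\sigma_1\le\dots\le\sigma_k$ be the successive minima of a lattice $\Lambda\subset\R^k$ with respect to a norm with unit ball $U$. Then $\sigma_1\cdots\sigma_k\vol U\asymp\det\Lambda$ (Minkowski's second theorem), and the covering radius of $\Lambda$ is $\asymp\sigma_k$.

\subsection{Frames and roomy caps}

A \emph{frame with parameter} $a\ge1$ is a system of affine coordinates $(\xi,z)$ with two properties:
\begin{itemize}
\item some nonzero vector of $\Z^d$ is vertical and has length at most $a$;
\item every point of $\R^{d-1}$ is within distance $1/a$ of $\pi(\Z^d)$.
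\end{itemize}
For a cap $C$, let $\|\cdot\|_C$ be the norm with unit ball $C-C$. Let $\cov(C)$ be the covering radius of $\Z^d$ in this norm.

\begin{defn}[roomy]
A cap $C$ is \emph{$M$-roomy} if $\cov(C)\le1/M$ and there is a frame in which $C$ is upright with $|\nabla\lambda_j|\le1/M$ and $y_j\le1/M^2$ for all $j$.
\end{defn}

\begin{lem}\label{lem:norms}
Let $C$ be upright in a frame with parameter $a$, with $|\nabla\lambda_j|\lesssim1/R$ and $y_j\lesssim1/R^2$ for all $j$. Then $\|e\|_C\lesssim|\pi(e)|/R$ for vectors $e$ parallel to the base, and $\|e\|_C\lesssim|e|/R^2$ for vertical vectors $e$. If $a\le R$, then $\cov(C)\lesssim1/R$.
\end{lem}
\begin{proof}
The simplex $\pi(F)$ contains a ball of radius $\gtrsim R$, and $C$ has a vertical chord of length $h\gtrsim R^2$. This gives the two norm estimates. Every point is the sum of a lattice point, a vector $e$ parallel to the base with $|\pi(e)|\le1/a\le1$, and a vertical vector of length at most $a$. This gives the last statement.
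\end{proof}

A cap is \emph{standard of size $M$} if its base is a regular simplex of inradius $M$ centered at the origin of the hyperplane $z=0$, and its apex is $(0,M^2)$. By~\eqref{eq:capacity}, its capacity is $M/\sqrt2$. The next lemma passes to a standard cap and at the same time makes the parameter of the frame small.

\begin{lem}\label{lem:frame}
There is a constant $c_1>0$ such that the following holds for all sufficiently large $M$. Let $C$ be $M$-roomy. Then either $C$ itself, or every child in the split of $C$ at some lattice point, has a subcap that is standard of size $c_1M$ in a frame with parameter at most $\sqrt M$.
\end{lem}
\begin{proof}
In this proof, lengths and angles refer to the Euclidean structure in which $C$ is a regular simplex with unit edges. Its norm is comparable to $\|\cdot\|_C$.

Let $C'\subset C$ be a cap of inradius $\gtrsim1$. To find the required subcap of $C'$, it suffices to find a number $1\le a'\le\sqrt M$ and a nonzero vector $u\in\Z^d$ such that
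\begin{itemize}
\item[(i)] the angle between $u$ and the base of $C'$ is $\gtrsim1$;
\item[(ii)] $|u|\lesssim a'/M^2$;
\item[(iii)] every point is within distance $O(1/(a'M))$ of $\Z^d+\R u$.
\end{itemize}
Indeed, by (i) there is a subcap whose apex is reached from the barycenter of the base by moving a constant distance parallel to $u$. Choose the coordinates that make this subcap standard of size $c_1M$. In these coordinates $u$ is vertical and has length $O(c_1^2a')$. Every point of $\R^{d-1}$ is within $O(c_1/a')$ of $\pi(\Z^d)$. For small $c_1$ this is a frame with parameter $a'$.

Now let $a$ be the parameter of the frame that shows $C$ to be roomy, and let $u_0$ be its short vertical lattice vector. By Lemma~\ref{lem:norms}, $|u_0|\lesssim a/M^2$.

\smallskip\noindent\textbf{Case 1: $a\le\sqrt M$.}
Take $C'=C$, $a'=a$ and $u=u_0$. Condition (i) holds because $C$ is upright. Conditions (ii) and (iii) follow from Lemma~\ref{lem:norms}.

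\smallskip\noindent\textbf{Case 2: $a>\sqrt M$.}
Let $v_1,\dots,v_d\in\Z^d$ be independent vectors that attain the successive minima $\sigma_1\le\dots\le\sigma_d$. Since $\cov(C)\le1/M$, we have $\sigma_d\lesssim1/M$.

The projected lattice has $d-1$ independent vectors whose length in the frame is $O(1/a)$. They lift to lattice vectors $e+\alpha u_0$, where $e$ is parallel to the base, $|e|\lesssim1/(aM)$, and $|\alpha|\le1$. These lifts and $u_0$ span $\R^d$. Any two vectors $f,g$ of this spanning set satisfy
\[
|f\wedge g|\lesssim\frac1{(aM)^2}+\frac1{aM}\cdot\frac a{M^2}\lesssim M^{-3}.
\]
Two of them extend $v_1,\dots,v_{d-2}$ to a basis of $\R^d$. So the determinant of the lattice is $\lesssim\sigma_1\cdots\sigma_{d-2}M^{-3}$, and Minkowski's second theorem gives $\sigma_{d-1}\sigma_d\lesssim M^{-3}$. In particular $\sigma_{d-1}\lesssim M^{-3/2}$. Put
\[
a'=\max\bigl\{1,\ \min\{\sqrt M,\ 1/(M\sigma_d)\}\bigr\}.
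\]
Then $\sigma_d\lesssim1/(a'M)$ and $\sigma_{d-1}\lesssim a'/M^2$. The first inequality gives (iii) for every $u$.

Let $V$ be the hyperplane spanned by $v_1,\dots,v_{d-1}$. Because $\cov(C)\le1/M$, there is a lattice point within $O(1/M)$ of the barycenter of $C$. For large $M$, the children in the split at this point have inradius $\gtrsim1$, and their bases make angles of at least $2\varphi$ with $F$, for a constant $\varphi>0$. Hence $V$ makes an angle of at least $\varphi$ either with $F$ or with the base of every child. In the first case let $C'=C$, and in the second let $C'$ be any child.

Choose a unit vector in $V$ that makes an angle of at least $\varphi$ with the base of $C'$, and multiply it by a large constant times $\sigma_{d-1}$. Every point of $V$ is within $O(\sigma_{d-1})$ of a lattice vector. A lattice vector $u$ closest to the chosen vector therefore satisfies (i) and (ii).
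\end{proof}

\subsection{Rounding a single split}\label{sec:round}

Let $K\ge2$, and let $Q=K^A$ for a large constant $A$. The constant $A$ is chosen last, and no implied constant depends on it. We call a quantity \emph{negligible} if it is at most $K^{O(1)}Q^{-1/2}$. By the choice of $A$, negligible quantities are smaller than each of the finitely many bounds $K^{-O(1)}$ that occur below.

In this subsection and the next we fix a frame with parameter $a$, a standard cap $C_0$ of size $M_0$ in this frame, and a number $m$, such that
\begin{equation}\label{eq:setting}
Q^3\le m\le M_0\lesssim Km,\qquad a\le m^{2/3}.
\end{equation}
When we speak of a negligible distance, we mean distance in the rescaled coordinates $(\xi/m,z/m^2)$. Rescaling divides all capacities by $m$ and preserves energies. Every point is at negligible distance from a lattice point.

Call an upright cap \emph{tame} if after rescaling it has diameter at most $K^{O(1)}$ and capacity at least $1$. Every upright cap $C\subset C_0$ with $\kappa(C)\ge m$ is tame.

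\begin{lem}\label{lem:stable}
After rescaling, the numbers $h$, $\beta_j$ and $|\nabla\lambda_j|$ of a tame cap lie between $K^{-O(1)}$ and $K^{O(1)}$, and $E\le K^{O(1)}$. Moving a point by a negligible distance changes its barycentric coordinates in the cap by negligible amounts. If the vertices of the cap are moved by negligible distances, then the cap stays upright and the relative change of its capacity is negligible.
\end{lem}
\begin{proof}
By~\eqref{eq:capacity} we have $h\ge1$ and $|\nabla\lambda_j|^2\le\beta_j\le1$. Since $\lambda_j$ varies by $1$ on $\pi(F)$, we have $|\nabla\lambda_j|\ge K^{-O(1)}$. Also $E\le h\le K^{O(1)}$. The volumes of $\pi(F)$ and of the cap are $\gtrsim1$.

By Cramer's rule, $h$, $\beta_j$, $\nabla\lambda_j$ and the barycentric coordinates are quotients of polynomials of bounded degree in the coordinates of the points involved, with one of these two volumes as denominator. Their derivatives are therefore at most $K^{O(1)}$, and the remaining statements follow.
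\end{proof}

\begin{lem}\label{lem:branch}
Let $m_1,\dots,m_d\ge m$, and let $C\subset C_0$ be upright with $\kappa(C)\ge\sum_i(m_i+m)$. Then $C$ can be split at a lattice point so that $\kappa(C_i)\ge m_i$ for all $i$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:divide} with $r_i$ proportional to $m_i+m$. Since $\kappa(C)\le\sqrt h\le M_0$, we have $r_i\ge K^{-O(1)}$. So the barycentric coordinates of the point $v$ are at least $K^{-O(1)}$. The children have capacities at least $m_i+m$ and are tame.

Move $v$ by a negligible distance to a lattice point. It stays in the interior of $C$, and the vertices of the children move by negligible distances. Their capacities are at most $M_0\lesssim Km$, so by Lemma~\ref{lem:stable} they drop by less than $m$.
\end{proof}

\subsection{Embedding a path}

Lemma~\ref{lem:branch} costs $O(m)$ for a single node. The next lemma handles a whole path of nodes for the same cost, provided that the subtrees hanging off the path have total weight at most $m$.

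\begin{lem}\label{lem:path}
There is a constant $B_1$ with the following property. Let $C\subset C_0$ be upright with $\kappa(C)\ge B_1m$. Let $j_1,\dots,j_L\in\{1,\dots,d\}$, and let $s_1,\dots,s_L\ge Q^3$ have sum at most $m$. Then there are caps $C^0=C,C^1,\dots,C^L$ such that:
\begin{itemize}
\item[(a)] $C^\nu$ is a subcap of the $j_\nu$th child in the split of a subcap of $C^{\nu-1}$ at a lattice point;
\item[(b)] the other children in this split are $s_\nu$-roomy;
\item[(c)] $\kappa(C^L)\ge\kappa(C)-B_1m$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{The axis and the planes.}
Pass to the subcap of Lemma~\ref{lem:center}. Then replace its apex by the highest point of this subcap over a point of $\pi(\Z^d)$ within distance $1/a$ of the old projected apex. The apex moves by a negligible distance. Let $M$ be the capacity of the resulting cap, $h_0\ge M^2$ its height, $p_j^0$ its base vertices, and $o$ its projected apex. Then $M\ge\kappa(C)-m$, and $\pi(F)$ contains the ball of radius $0.9M$ around $o$. Put $\varepsilon=m/M$, so that $K^{-O(1)}\le\varepsilon\le1/(B_1-1)$.

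We call the vertical line over $o$ the \emph{axis}. Let $u$ be an upward vertical lattice vector of length $a_0\in(a/2,a]$. For each $j$, take the vector of length $Q/a$ that points from $o$ towards $\pi(p_j^0)$, and choose a lattice vector $f_j$ whose projection is within $1/a$ of it.

Let $\Pi_j$ be the plane that contains the axis and is parallel to $f_j$. We give it coordinates $(\rho,\eta)$ with respect to the basis $f_j,u$, with a lattice point of the axis as origin. The direction of $\pi(f_j)$ differs from the intended one by an angle $O(1/Q)$. Hence every point over the segment from $o$ to $\pi(p^0_j)$ is at negligible distance from a point of $\Pi_j$ with integer coordinates.

We perform the $L$ splits in order and maintain the following invariant.
\begin{quote}
The apex of the current cap lies on the axis, and its height $h$ is between $h_0/2$ and $h_0$. Up to a negligible error, $\pi(p_j)=o+(1-\varepsilon_j)(\pi(p^0_j)-o)$ with $0\le\varepsilon_j\le1/4$. If $p_j$ has been replaced at least once, it is a point of $\Pi_j$ with integer coordinates.
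\end{quote}
Under this invariant the projected base contains the ball of radius $M/2$ around $o$. So
\begin{equation}\label{eq:ball}
|\nabla\lambda_i|\le2\beta_i/M\quad\text{for all }i,
\end{equation}
and the current cap is tame.

\medskip\noindent\textbf{The effect of one split.}
Consider step $\nu$ and put $j=j_\nu$. Let $\theta=\gamma\varepsilon$ if the index $j$ occurs for the first time, and $\theta=\gamma s_\nu/M$ otherwise. Here $\gamma\ge1$ is a constant that is chosen before $B_1$. The sum of $\theta$ over all steps is at most $(d+1)\gamma\varepsilon$, which is small if $B_1$ is large. Put $R=\theta M$, so $R\ge\gamma s_\nu\ge Q^3$.

We will split at a lattice point $v$ with
\begin{equation}\label{eq:fit}
\tau=t(v)\asymp\theta h,\qquad x_i\asymp\theta^2\beta_i\quad(i\ne j).
\end{equation}
Then $b_i\asymp\theta\beta_i$ for $i\ne j$, and $x_j=1-O(\theta)$. In particular, $v$ is an interior point.

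For the child $C_j$, formula~\eqref{eq:child} gives $y'_i\le(1+O(\theta))y_i$ and $\lambda'_i(o)\ge(1-O(\theta))\beta_i$ for all $i$. So the highest point of $C_j$ on the axis has height
\begin{equation}\label{eq:height}
\min_i\lambda'_i(o)/y'_i\ge(1-O(\theta))h
\end{equation}
above the new base. On the axis, the base rises by $\tau\lambda'_j(o)=O(\theta h)$.

For a child $C_i$ with $i\ne j$, formulas~\eqref{eq:child} and~\eqref{eq:ball} give, for all $k$,
\begin{equation}\label{eq:light}
|\nabla\lambda'_k|\lesssim\frac1{\theta M}=\frac1R,\qquad y'_k\lesssim\frac1{\theta^2h}\lesssim\frac1{R^2}.
\end{equation}
We will also show that $\cov(C_i)\lesssim1/R$. None of these implied constants depends on $\gamma$. So $C_i$ is $s_\nu$-roomy if $\gamma$ is large enough, which is (b).

\medskip\noindent\textbf{The first step with index $j$.}
Consider the point at vertical distance $\theta^2h$ below $(1-\theta)p_j+\theta q$. It has $\tau=(\theta-\theta^2)h$ and $x_i=\theta^2\beta_i$ for $i\ne j$. These numbers are at least $K^{-O(1)}$ after rescaling. Let $v$ be an integer point of $\Pi_j$ at negligible distance from it. Then~\eqref{eq:fit} holds by Lemma~\ref{lem:stable}. Since $R\ge m\ge a$, Lemma~\ref{lem:norms} gives $\cov(C_i)\lesssim1/R$. The new apex is the highest point of $C_j$ on the axis.

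\medskip\noindent\textbf{Later steps with index $j$.}
Now $p_j=(\rho,\eta)$ is an integer point of $\Pi_j$, and the apex is a point $(0,\eta_q)$ of this plane. Define the \emph{slope} $\alpha=(\eta_q-\eta)/\rho$. Let $\rho_0$ and $\alpha_0$ be the values of $\rho$ and $\alpha$ directly after the first step with index $j$, and put $\Delta=h_0/(a_0\rho_0)$. By the invariant,
\[
\rho_0/2\le\rho\le\rho_0,\qquad Ma/Q\lesssim\rho\le K^{O(1)}Ma/Q.
\]
Consequently
\begin{equation}\label{eq:Delta}
\Delta\ge K^{-O(1)}\frac{MQ}{a^2},\qquad\text{and}\qquad \frac{\theta\Delta}2\ge K^{-O(1)}\frac{Q^4}{a^2}\ge\frac{Q^3}{a^2}.
\end{equation}

Put $k_0=\lceil a/Q\rceil$. Let $\mathcal D$ be the set of real numbers at distance less than $1/(kk_0)$ from some fraction $l/k$ with $1\le k<a/Q^2$. Lower the apex along the axis by the least amount that ensures
\[
\alpha^*:=\alpha-\theta\Delta\notin\mathcal D .
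\]
We call this \emph{waiting}, and we bound its cost below. By Dirichlet's theorem there is a reduced fraction $l/k$ with $1\le k\le k_0$ and $|\alpha^*-l/k|<1/(kk_0)$. Since $\alpha^*\notin\mathcal D$, we have $k\ge a/Q^2$. With~\eqref{eq:Delta} this gives
\begin{equation}\label{eq:approx}
|\alpha^*-l/k|\le Q^3/a^2\le\theta\Delta/2 .
\end{equation}
We split at
\[
v=p_j+rw,\qquad\text{where } w=(-k,l)\text{ and }r=\lceil\theta\rho/k\rceil .
\]
If $a\ge Q$, then $k\le2a/Q$, and so $\theta\rho/k\gtrsim R$. If $a<Q$, then $k=1$ and $\theta\rho/k\gtrsim R/Q\ge Q^2$. In both cases $\theta'=rk/\rho$ lies in $[\theta,2\theta]$.

The point $v$ lies vertically below $(1-\theta')p_j+\theta'q$. By~\eqref{eq:approx}, the distance is
\[
\phi h:=\theta'\rho a_0(\alpha-l/k)\asymp\theta^2h .
\]
Hence $\tau=(\theta'-\phi)h$ and $x_i=\phi\beta_i$ for $i\ne j$, which proves~\eqref{eq:fit}.

The line through $p_j$ and $v$ meets the axis at distance $\phi h/\theta'=O(\theta h)$ below the apex. As the new apex we take this intersection point or the highest point of $C_j$ on the axis, whichever is lower. By~\eqref{eq:height} the new height is at least $(1-O(\theta))h$. The new slope for the index $j$ is at most $l/k$.

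It remains to bound $\cov(C_i)$ for $i\ne j$. If $a\le R$, use Lemma~\ref{lem:norms}. Otherwise $a\ge Q$, and so $r\gtrsim R$. Both $p_j$ and $v$ are vertices of $C_i$, hence $\|w\|_{C_i}\le1/r\lesssim1/R$. Since $\gcd(k,l)=1$, the line $u/k+\R w$ contains a lattice vector. By~\eqref{eq:light} and Lemma~\ref{lem:norms},
\[
\|u/k\|_{C_i}\lesssim\frac{a}{kR^2}\le\frac{Q^2}{R^2}\le\frac1R .
\]
So every vertical vector is within $O(1/R)$ of a lattice vector in the norm of $C_i$. Every point is the sum of a lattice point, a vertical vector, and a vector $e$ parallel to the base of $C_i$ with $|\pi(e)|\le1$. Therefore $\cov(C_i)\lesssim1/R$.

\medskip\noindent\textbf{The cost of waiting.}
Fix $j$. During each wait for this index, $\alpha^*$ decreases through an interval whose interior lies in $\mathcal D$. After the split the slope is at most $l/k\le\alpha^*+Q^3/a^2$, and steps with other indices can only decrease it. By~\eqref{eq:Delta}, the next wait for $j$ therefore starts below the point where this one ended. So the intervals are disjoint.

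The apex only descends and the base only rises on the axis. Thus, while the invariant holds, the apex has descended by at most $h_0/2$ in total. The vertex $p_j$ never rises above the line that joined it to the apex directly after its first replacement. It follows that $\alpha\ge\alpha_0-h_0/(2a_0\rho)\ge\alpha_0-\Delta$. So all the intervals lie in $I=[\alpha_0-2\Delta,\alpha_0]$. We have
\[
|\mathcal D\cap I|\le\sum_{1\le k<a/Q^2}(2k\Delta+3)\frac{2}{kk_0}\le\frac{4\Delta}{Q}+\frac{6Q(1+\ln a)}{a}.
\]
By~\eqref{eq:Delta}, the last term divided by $\Delta$ is at most $K^{O(1)}a(1+\ln a)/M$. By~\eqref{eq:setting}, this is at most $K^{O(1)}m^{-1/4}$. Hence $|\mathcal D\cap I|/\Delta$ is negligible.

Lowering the apex by $\delta$ decreases $\alpha$ by $\delta/(a_0\rho)\ge\delta\Delta/h_0$. So all waits together lower the apex by a negligible fraction of $h_0$, and in particular by less than $\varepsilon h_0$.

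\medskip\noindent\textbf{Conclusion.}
As long as the invariant holds, the estimates above give
\[
h\ge(1-O(\gamma\varepsilon))h_0\qquad\text{and}\qquad\varepsilon_j=O(\gamma\varepsilon).
\]
The error in $\pi(p_j)$ arises only in the first step with index $j$, because afterwards $\pi(p_j)$ moves exactly towards $o$. For large $B_1$ the invariant therefore holds throughout, also during the waits.

Finally, formula~\eqref{eq:capacity} and Lemmas~\ref{lem:radial} and~\ref{lem:stable} give
\[
\kappa(C^L)\ge(1-O(\gamma\varepsilon))M=M-O(\gamma)m .
\]
This proves (c) for large $B_1$.
\end{proof}

\subsection{Assembling the tree}

We cut the top of the tree into $O(K)$ paths and single nodes, in such a way that the remaining subtrees are smaller by a factor of $K$. Each such round loses only a constant factor.

\begin{lem}\label{lem:induction}
There are constants $A$ and $B$ such that the following holds for all $K\ge2$ and all integers $\ell\ge0$, with $Q=K^A$. If $1\le|T|<K^\ell$, then every $(B^\ell Q^3|T|)$-roomy cap carries $T$.
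\end{lem}
\begin{proof}
We use induction on $\ell$. The case $\ell=0$ is empty. For $\ell\ge1$ put
\[
N=|T|,\qquad N_0=\lceil N/K\rceil,\qquad\omega=B^{\ell-1}Q^3,\qquad m=2d\,\omega N_0 .
\]
Call a node, and the subtree rooted at it, \emph{small} if this subtree has fewer than $N_0$ interior nodes. Otherwise call it \emph{large}. A small subtree $T'$ has $|T'|<N/K<K^{\ell-1}$. By induction it is carried by every $\omega|T'|$-roomy cap, or by every cap if it is a leaf.

A large node other than the root is a \emph{path node} if it has exactly one large child. All other large nodes are \emph{branch nodes}. At most $N/N_0$ large nodes have no large child, so there are at most $2N/N_0$ branch nodes. The path nodes form at most $2N/N_0$ maximal paths, since each such path ends directly above a branch node.

Give each path node the weight $s=\omega(1+N')$, where $N'$ is the number of interior nodes in the subtrees of its small children. Then $Q^3\le s\le m/2$, and all weights together sum to at most $\omega N$. Cut the maximal paths greedily into \emph{segments} of weight at most $m$. All segments but the last on each path have weight at least $m/2$. We call the segments and the branch nodes \emph{pieces}. Their number is at most $5N/N_0$.

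Now work in a standard cap $C_0$ that satisfies~\eqref{eq:setting}. By~\eqref{eq:capacity} and Lemma~\ref{lem:norms}, there is a constant $D_0\ge1$ such that every upright cap of capacity at least $D_0m$ is $m$-roomy. Such a cap carries every small subtree. Put $D=\max\{B_1,d(D_0+1)\}$.

\begin{description}
\item[Claim:] Let $T'$ be the subtree rooted at the top node of a piece, and suppose that it contains $J$ pieces. Then every upright cap $C\subset C_0$ with $\kappa(C)\ge DmJ$ carries $T'$.
\end{description}
We use induction on $J$. Suppose that the piece is a branch node. Apply Lemma~\ref{lem:branch} with $m_i=D_0m$ for a small child, and with $m_i=DmJ_i$ for a large child whose subtree contains $J_i$ pieces. This is possible because
\[
\sum_i(m_i+m)\le Dm(J-1)+d(D_0+1)m\le DmJ .
\]
Suppose that the piece is a segment. Apply Lemma~\ref{lem:path} with the weights of its nodes and the indices of their large children. The small subtrees along the segment receive caps that are roomy enough. The last cap has capacity at least $Dm(J-1)$. This proves the claim.

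Finally, let $C$ be $M$-roomy with $M=B\omega N$. Apply Lemma~\ref{lem:frame}. It gives standard caps of size $M_0=c_1B\omega N$, either one for $T$ or one for each root subtree of $T$. In the second case every root subtree is small or starts at the top of a piece, because the root is a piece by itself.

Choose $B$ so large that
\[
M_0/\sqrt2\ge10dD\,\omega N=Dm\cdot5N/N_0 .
\]
Then $Q^3\le m\le M_0\lesssim Km$. The parameter of each frame is at most $\sqrt M\lesssim\sqrt{Km}$, which is at most $m^{2/3}$ for large $A$. So~\eqref{eq:setting} holds. The constant $D$ does not depend on $B$, and $A$ is chosen after $B$. By the claim and the choice of $D_0$, the standard caps carry their trees. Hence $C$ carries $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ell=\lceil\sqrt{\log n}\rceil$ and $K=2^\ell$. The tree $T$ of the polytope has $|T|<n\le K^\ell$, and
\[
B^\ell Q^3|T|\le n\,2^{O(\sqrt{\log n})}.
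\]
Let $C$ be the cap whose base is spanned by the origin and $W$ times the first $d-1$ standard basis vectors, and whose apex lies at height $H$ over the barycenter of the base. Since $H\ge W$, we have $\cov(C)\lesssim1/W\le1/M$.

Multiply the first $d-1$ coordinates by $M/(dW)$ and the last one by $M^2/H$. This is a frame with parameter $a=W/M\ge1$, because $M^2/H\le W/M$. In this frame $|\nabla\lambda_j|\lesssim1/M$ and $y_j\le1/M^2$. So $C$ is $\Omega(M)$-roomy. If $c$ is large enough, then $C$ carries $T$ by Lemma~\ref{lem:induction}. Lemma~\ref{lem:realize} gives the realization.
\end{proof}

The two extreme choices $W=H=\lceil M^{3/2}\rceil$ and $W=\lceil M\rceil$, $H=\lceil M^2\rceil$ give the following.

\begin{cor}
For fixed $d$, every stacked $d$-polytope with $n$ vertices has an integer realization in a cube of side $n^{3/2+o(1)}$. It also has one in a box with $d-1$ sides $n^{1+o(1)}$ and one side $n^{2+o(1)}$.
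\end{cor}

Table~\ref{tab:exponents} compares the exponents with the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
&\multicolumn{2}{c}{largest coordinate}&\multicolumn{2}{c}{volume of the box}\\
$d$&\cite{DS17}&optimal&\cite{DS17}&optimal\\
\midrule
3&7.76&$3/2$&18.10&4\\
4&9&$3/2$&27&5\\
8&12&$3/2$&68&9\\
general&$3\log(2d)$&$3/2$&$(2d+1)\log(2d)$&$d+1$\\
\bottomrule
\end{tabular}
\caption{Exponents of $n$. The two optimal values are approached by different realizations.}
\label{tab:exponents}
\end{table}

\section{A matching lower bound}

Let $Z_n$ be the stacked polytope with vertices $1,\dots,n$ in which the vertex $i+d$ is stacked on the facet $\{i,\dots,i+d-1\}$, for $2\le i\le n-d$. It is the union of the simplices $S_i=\{i,\dots,i+d\}$ with $1\le i\le n-d$. The labels of adjacent vertices differ by at most $d$.

For $n>d+1$ the vertices $1$ and $n$ have degree $d$. In any realization, the hyperplane through the neighbors of such a vertex separates it from the remaining vertices. Cutting it off leaves a realization of $Z_{n-1}$. By induction, the simplices $S_i$ triangulate every realization. Moreover, for every interval $I$ of indices, the union $P_I$ of the simplices $S_i$ with $i\in I$ is a realization of $Z_{|I|+d}$.

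For a lattice $d$-polytope $P$ and a linear functional $g$, let $w(g)=\max_Pg-\min_Pg$. This is a norm whose unit ball is the polar of $P-P$. Let $w_1\le\dots\le w_d$ be the successive minima of the lattice of integer functionals, attained by independent functionals $g_1,\dots,g_d$. If $P$ lies in an axis-parallel box with sides $W_1\le\dots\le W_d$, then $1\le w_j\le W_j$.

Mahler's inequality says that $\vol U\cdot\vol U^\circ\gtrsim1$ for symmetric convex bodies $U$; see~\cite{GL87}. Together with Minkowski's second theorem it gives
\begin{equation}\label{eq:minkowski}
w_1^{d-1}w_d\le w_1\cdots w_d\lesssim\vol(P-P)\lesssim\vol P .
\end{equation}
We also use the theorem of Andrews~\cite{A63} that a convex lattice polygon of area $S>0$ has $O(S^{1/3})$ vertices.

\begin{lem}\label{lem:shadow}
Let $P$ be an integer realization of $Z_{L+d}$.
\begin{itemize}
\item[(a)] We have $w_1\gtrsim L$.
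\item[(b)] Suppose that the first $\lceil L/3\rceil$ simplices have total volume at least $\delta\vol P$, and that the same holds for the last $\lceil L/3\rceil$ simplices. Then $w_1w_d\gtrsim\delta L^3$.
\end{itemize}
\end{lem}
\begin{proof}
Since $P$ is simplicial, the vertices of every proper face are pairwise adjacent. From every vertex, a path along which $g_1$ strictly increases reaches the face that maximizes $g_1$, in at most $w_1$ steps. So the graph of $P$ has diameter at most $2w_1+1$. The diameter is at least $L/d$, and (a) follows.

For (b) we may assume that $L\ge3$. Let $P'$ be the convex hull of the vertices with labels greater than $\lceil L/3\rceil$. Then $\vol P'\le(1-\delta)\vol P$. Put $\eta=\delta/(2d(d+1))$. We claim that some functional $f$ with $w(f)=1$ satisfies
\[
\max_Pf\ge\max_{P'}f+\eta .
\]
Otherwise $P\subset P'+\eta(P-P)$. With the centroid of $P$ as origin we have $P-P\subset(d+1)P$. Comparing support functions gives $(1-(d+1)\eta)P\subset P'$. Hence $\vol P'\ge(1-\delta/2)\vol P$, a contradiction.

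Write $(2dw_d/\eta)f$ in the basis $g_1,\dots,g_d$. Change each coefficient by at most $1$ to an integer, in such a way that the coefficient of $g_2$ is nonzero. The result is an integer functional $g$ that is independent of $g_1$. It differs from $(2dw_d/\eta)f$ by a functional of width at most $dw_d$. Therefore $w(g)\lesssim w_d/\delta$ and $\max_Pg>\max_{P'}g$. So every vertex that maximizes $g$ has label at most $\lceil L/3\rceil$.

The image of $P$ under $(g_1,g)$ is a lattice polygon of area $O(w_1w_d/\delta)$. It has $O((w_1w_d/\delta)^{1/3})$ edges. The preimage of each edge is a proper face of $P$, and consecutive ones share a vertex. Fix a vertex $v_0$ that maximizes $g_1$. Walking along the polygon, we see that $v_0$ has graph distance $O((w_1w_d/\delta)^{1/3})$ from one of the first $\lceil L/3\rceil$ vertices.

By symmetry, the same holds for one of the last $\lceil L/3\rceil$ vertices. These two vertices have graph distance at least $L/(3d)$ from each other, and (b) follows.
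\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $P$ be an integer realization of $Z_n$ in a box with sides $W_1\le\dots\le W_d$. Lemma~\ref{lem:shadow}(a) gives $W_1\gtrsim n$.

Let $e\ge1$. Choose an interval $I\subset\{1,\dots,n-d\}$ that minimizes $\vol P_I/|I|^e$, and put $L=|I|$. Then
\begin{equation}\label{eq:interval}
\vol P\ge\Bigl(\frac{n-d}{L}\Bigr)^e\vol P_I .
\end{equation}
By minimality, $P_I$ satisfies the hypothesis of Lemma~\ref{lem:shadow}(b) with $\delta=3^{-e}$. From now on $w_j$ refers to $P_I$, so that
\[
w_1\gtrsim L\qquad\text{and}\qquad w_1w_d\gtrsim3^{-e}L^3 .
\]
We use three values of $e$.

First let $e=d+1$. By~\eqref{eq:minkowski}, $\vol P_I\gtrsim w_1^{d-2}(w_1w_d)\gtrsim L^{d+1}$. So~\eqref{eq:interval} gives $\vol P\gtrsim n^{d+1}$.

Next let $e=3(d-1)$. By~\eqref{eq:minkowski}, $W_d^{d-2}\vol P_I\gtrsim(w_1w_d)^{d-1}\gtrsim L^e$. So~\eqref{eq:interval} gives $W_d^{d-2}\vol P\gtrsim n^{3(d-1)}$. If $W_1=\dots=W_{d-1}$, then the left side is at most $(W_1W_d)^{d-1}$. Hence $W_1W_d\gtrsim n^3$ in this case.

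Finally let $e=\sqrt{\log n}$. We may assume that $W_1W_d\le n^3$, and then $\vol P\le n^{3d}$. Since $\vol P_I\ge1/d!$, inequality~\eqref{eq:interval} gives $L\ge n\,2^{-O(\sqrt{\log n})}$. Therefore
\[
W_1W_d\ge w_1w_d\gtrsim3^{-e}L^3\ge n^3\,2^{-O(\sqrt{\log n})}.\qedhere
\]
\end{proof}

\end{document}
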